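\documentclass[11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\newcommand{\kk}{\Bbbk}
\newcommand{\cc}{\underline{\Bbbk}}
\newcommand{\yy}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\Nt}{\tilde{\mathcal{N}}}
\newcommand{\Hecke}[1]{\mathcal{H}^{(#1)}}
\newcommand{\hc}{\mathfrak{hc}}
\newcommand{\Hu}{\mathbf{1}}
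\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\DG}{D^b(G/_{\Ad}G)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\rsim}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{Equivariant derived category of a reductive group\\ as a double centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bezrukavnikov, Ionov, Tolmachov and Varshavsky which identifies conjugation-equivariant complexes on a reductive group with module endofunctors of the Hecke category. It consists of a formal lemma about retracts in a bicategory and the computation of one Euler number, and it covers all five sheaf theories of the original statement. We also show that the functor giving the equivalence is not faithful when the characteristic of the coefficients divides the order of the Weyl group.
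\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group and let $\yy$ be its horocycle space. The Hecke category $\Hecke{1}=D^b(G\backslash\yy)$ carries an action, by two-sided convolution, of a larger monoidal category $\Hecke{2}$. The main theorem of Bezrukavnikov, Ionov, Tolmachov and Varshavsky \cite[Theorem 2.2.1]{BITV} says that the endofunctors of $\Hecke{1}$ commuting with this action form a monoidal category equivalent to $\DG$. The purpose of this note is to give a simpler proof.

Our model is the classical fact that a generator of a module category has the double centralizer property \cite{Mor}. The three categories above are categories of $(G\times G)$-equivariant kernels, on $\yy\times G$, on $\yy\times\yy$ and on $G\times G$ respectively. We add the fourth one, on $G\times\yy$. The Springer sheaf then factors as a product $QP$, where $P$ is a kernel on $\yy\times G$ and $Q$ is a kernel on $G\times\yy$. The unit of $\DG$ is a retract of $QP$, so each $M\in\Hecke{1}$ is naturally a retract of
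\[
  M(QP)=(MQ)P,\qquad\text{where } MQ\in\Hecke{2}.
\]
A module endofunctor $F$ commutes with $MQ$. It is therefore a retract of the functor of right multiplication by $QF(P)\in\DG$, and the theorem follows quickly.

We compare this with the argument of \cite{BITV}, the only other proof of the theorem known to us. There, Balmer's theory of separable (co)monads \cite{Bal} is used to describe $\DG$ as a category of comodules in $\Hecke{1}$, and the comonad is lifted to a coalgebra in $\Hecke{2}$. The central structures are then constructed by base change, and their compatibility with the coalgebra is verified in \cite[Section 4.3]{BITV}. Here no comonad or coalgebra is needed. The central structure is an associativity constraint, and the counterpart of \cite[Proposition 4.1.2]{BITV} is one instance of the axiom of a module functor. We also do not use the Weyl group action on the Springer sheaf. Two ideas are common to both proofs: splitting the unit off the Springer sheaf, and obtaining essential surjectivity by splitting an idempotent. No result of \cite{BITV} is used below.

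The use of the Springer sheaf to split the Harish-Chandra transform goes back to Mirkovi\'c and Vilonen \cite{MV} and to Ginzburg \cite{Gin}. That the unit is a summand of this sheaf is classical in characteristic zero \cite{BM}. We include a direct proof by a self-intersection number; for modular coefficients, this is the argument of Achar, Henderson, Juteau and Riche in the proof of \cite[Proposition 4.2]{AHJR}.

The Morita-theoretic view of the subject is due to Ben-Zvi, Gunningham and Orem \cite{BGO}. They prove that $D$-modules on $G$ are Morita equivalent to $D$-modules on $U\backslash G/U$, where $U$ is a maximal unipotent subgroup, by combining the same summand with monadic descent. Gaitsgory, Rozenblyum and Varshavsky \cite{GRV} reprove this in an $\ell$-adic framework. These results, like the computations of centers in \cite{BN,HL}, concern $\infty$-categories, where module functors carry higher coherence data. The theorem treated here concerns ordinary functors between triangulated categories. For the abelian version, see \cite{BFO}.

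We also mention that double centralizer theorems for monoidal categories and bicategories are known under rigidity and finiteness assumptions, see \cite[Theorem 7.12.11]{EGNO} and \cite{MMMTZ}. The hypothesis of our Lemma \ref{lem:dc} is what Gaiotto and Johnson-Freyd \cite{GJF} call a condensation. We make no claim of novelty for the lemma as a piece of category theory. Our contribution is the observation that it applies to the theorem of \cite{BITV} and replaces most of the proof.

\subsection{Organization of the paper.}
Section \ref{sec:statement} fixes the setting and states the theorem. Section \ref{sec:kernels} contains the formal lemma and recalls the bicategory of equivariant kernels. The theorem is proved in Section \ref{sec:proof}. Section \ref{sec:compl}, which is not needed for the proof, treats the triangulated structure on the center and the assumption on the characteristic.

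\section{Statement of the theorem}\label{sec:statement}

\subsection{Notations.}
As in \cite{BITV}, the symbol $D^b(-)$ denotes any one of the following bounded derived categories, with coefficient field $\kk$.
\begin{enumerate}[label=(\Roman*),ref=(\Roman*)]
\item\label{set:c} Algebraically constructible sheaves over $\mathbb{C}$, with $\operatorname{char}\kk=0$.
\item\label{set:dmod} Holonomic $D$-modules over $\mathbb{C}$, with $\kk=\mathbb{C}$.
\item\label{set:mod} Constructible sheaves over $\mathbb{C}$, with $\operatorname{char}\kk=\ell>0$.
\item\label{set:adic} Constructible sheaves over an algebraically closed field of characteristic $p>0$, with $\kk=\overline{\mathbb{Q}}_\ell$, $\ell\neq p$.
\item\label{set:mixed} Mixed sheaves over a finite field of characteristic $p$, with $\kk=\overline{\mathbb{Q}}_\ell$, $\ell\ne p$.
\end{enumerate}
Our stacks are quotients of varieties by linear algebraic groups, and we use the six operations for them \cite{BL,LO}. We write $\cc$ for the unit of $\otimes$ and $\tw{n}$ for $[2n](n)$, the Tate twist being omitted in \ref{set:c}--\ref{set:mod}. In \ref{set:dmod}, the operations are named so as to agree with those of \ref{set:c} on regular holonomic complexes. Projections of a product to its factors are denoted by $p_i$, $p_{ij}$.

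The group $G$ is connected and reductive, and is split in \ref{set:mixed}. Let $B=TU$ be a Borel subgroup, with split maximal torus $T$ and unipotent radical $U$, and let $W$ be the Weyl group. Put
\[
  X=G/B,\qquad Y=G/U,\qquad d=\dim X=\dim U,\qquad \Gamma=G\times G.
\]
We regard $G$ as the diagonal subgroup of $\Gamma$.

\subsection{Hecke categories.}
The horocycle space is $\yy=(Y\times Y)/T$, where $T$ acts diagonally on the right. The group $\Gamma$ acts on it by $(g,h)[x_1,x_2]=[gx_1,hx_2]$. Set
\[
  \Hecke{1}=D^b(G\backslash\yy),\qquad
  \Hecke{2}=D^b(\Gamma\backslash(\yy\times\yy)).
\]
The formula $p_{13!}(p_{12}^*(-)\otimes p_{23}^*(-))$ defines a monoidal structure $\star_1$ on $\Hecke{1}$ when the projections are those of $Y^3/T$, and a monoidal structure $\star_2$ on $\Hecke{2}$ when they are those of $\yy^3$. The unit $\Hu$ of $\Hecke{1}$ is the constant sheaf on the diagonal $X=Y/T\subset\yy$. The category $\Hecke{2}$ acts on $\Hecke{1}$ by
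\[
  A\bowtie M=p_{1!}(\operatorname{For}^{\Gamma}_G A\otimes p_2^*M),
\]
where $\operatorname{For}^\Gamma_G$ restricts the equivariance.

\begin{remark}
In \cite{BITV} the varieties $\yy^2$ and $\yy^3$ are written as $Y^4/T^2$ and $Y^6/T^3$. The maps sending $(x_j)$ to $([x_1,x_4],[x_2,x_3])$ and to $([x_1,x_6],[x_2,x_5],[x_3,x_4])$ turn the definitions given there into ours.
\end{remark}

Let $\cM$ be a left module category over a monoidal category $\cA$. We write the action as juxtaposition and suppress the constraints. A \emph{module endofunctor} \cite[Section 7.2]{EGNO} is a functor $F:\cM\to\cM$ with natural isomorphisms $s_{A,M}:AF(M)\to F(AM)$ such that $s_{1,M}=\id$ and
\begin{equation}\label{eq:module}
  s_{AA',M}=s_{A,A'M}\circ(As_{A',M}).
\end{equation}
A morphism $(F,s)\to(F',s')$ is a natural transformation $\tau$ such that
\begin{equation}\label{eq:morphism}
  \tau_{AM}\circ s_{A,M}=s'_{A,M}\circ(A\tau_M).
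\end{equation}
Module endofunctors form a category $\Fun_\cA(\cM,\cM)$, which is monoidal under composition. The center studied in \cite{BITV} is
\[
  \cZ\Hecke{1}=\Fun_{\Hecke{2}}(\Hecke{1},\Hecke{1}).
\]

Finally, $\DG$ is monoidal under $C\star C'=m_!(C\boxtimes C')$, where $m$ is the multiplication of $G$. Its unit is $\delta_e=\iota_*\cc$, where $\iota:\pt\to G$ is the inclusion of the identity element $e$. The Harish-Chandra transform is $\hc=\beta_!\alpha^*:\DG\to\Hecke{1}$, where
\[
  G\xleftarrow{\ \alpha\ }G\times X\xrightarrow{\ \beta\ }\yy,\qquad
  \alpha(a,gB)=a,\quad \beta(a,gB)=[gU,agU].
\]

\begin{theorem}[{\cite[Theorem 2.2.1]{BITV}}]\label{thm:main}
Work in any of the settings \ref{set:c}--\ref{set:mixed}, assuming in \ref{set:mod} that $\ell$ does not divide $|W|$. Then there is an equivalence of monoidal categories
\[
  \tilde a:\DG\rsim\cZ\Hecke{1}
\]
such that the functor underlying $\tilde a(C)$ is $M\mapsto M\star_1\hc(C)$.
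\end{theorem}

We do not require objects of $\cZ\Hecke{1}$ to be $\kk$-linear or exact. The theorem shows that they are, so requiring it gives the same category.

\section{Double centralizers and kernels}\label{sec:kernels}

\subsection{Retracts in a bicategory.}\label{sec:retracts}
Let $\sB$ be a bicategory. We write its horizontal composition as juxtaposition, in the order used for matrices:
\[
  \sB(x,y)\times\sB(y,z)\to\sB(x,z).
\]
By the coherence theorem \cite{MP}, we may treat it as strictly associative and unital. Fix two objects $y,z$ and put
\[
  \cA=\sB(y,y),\qquad \cM=\sB(y,z),\qquad \cC=\sB(z,z).
\]
Then $\cA$ acts on $\cM$ on the left. For $C\in\cC$, the functor $R(C):M\mapsto MC$ is a module endofunctor whose structure map is the identity $A(MC)=(AM)C$. Since $R(C)\circ R(C')=R(C'C)$, we get a monoidal functor
\[
  R:\cC^{\rev}\to\Fun_\cA(\cM,\cM),
\]
where $\cC^\rev$ is $\cC$ with the order of multiplication reversed.

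\begin{lemma}\label{lem:dc}
Suppose that $\cC$ is idempotent complete, and that the unit $1_z$ is a retract of $QP$ for some $P\in\sB(y,z)$ and $Q\in\sB(z,y)$. Then $R$ is an equivalence of monoidal categories.
\end{lemma}

\begin{proof}
Choose $i:1_z\to QP$ and $r:QP\to 1_z$ with $r\circ i=\id$. Note that $MQ\in\cA$ for every $M\in\cM$.

\emph{The functor $R$ is fully faithful.} To a morphism $\tau:R(C)\to R(C')$ attach the composite
\[
  \phi(\tau):\ C\xrightarrow{\ iC\ }QPC\xrightarrow{\ Q\tau_P\ }QPC'\xrightarrow{\ rC'\ }C'.
\]
If $\tau=R(u)$, then $Q\tau_P=QPu$, so $\phi(\tau)=u\circ(rC)\circ(iC)=u$. For arbitrary $\tau$, condition \eqref{eq:morphism} gives $MQ\tau_P=\tau_{MQP}$. By naturality of $\tau$ with respect to $Mr:MQP\to M$,
\[
  M\phi(\tau)=(MrC')\circ\tau_{MQP}\circ(MiC)=\tau_M\circ(MrC)\circ(MiC)=\tau_M .
\]
Thus $\phi$ is inverse to $R$ on morphisms.

\emph{The functor $R$ is essentially surjective.} Let $(F,s)$ be a module endofunctor, and put $D=QF(P)\in\cC$. The isomorphisms
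\[
  \theta_M=s_{MQ,P}:\ MQF(P)\rsim F(MQP)
\]
are natural in $M$, and \eqref{eq:module} gives $\theta_{AM}=s_{A,MQP}\circ(A\theta_M)$. This says that $\theta$ is an isomorphism of module endofunctors
\[
  R(D)\rsim F\circ R(QP).
\]
Hence $F=F\circ R(1_z)$ is a retract of $R(D)$ in $\Fun_\cA(\cM,\cM)$. By full faithfulness, the corresponding idempotent of $R(D)$ is $R(\kappa)$ for an idempotent $\kappa$ of $D$. Let $C\in\cC$ split $\kappa$. Then $F$ and $R(C)$ both split $R(\kappa)$, so they are isomorphic.

A monoidal functor which is an equivalence of categories is a monoidal equivalence, so we are done.
\end{proof}

\subsection{Equivariant kernels.}
For $\Gamma$-varieties $V_1,V_2$ put
\[
  \sK(V_1,V_2)=D^b(\Gamma\backslash(V_1\times V_2)).
\]
The product of $K\in\sK(V_1,V_2)$ and $K'\in\sK(V_2,V_3)$ is
\[
  KK'=p_{13!}(p_{12}^*K\otimes p_{23}^*K')\in\sK(V_1,V_3),
\]
and $1_V$ is the constant sheaf on the diagonal of $V\times V$. With the constraints supplied by base change and the projection formula, this is the usual bicategory of kernels; see \cite[Lecture V]{Sch} or \cite{HM} for general accounts.

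We need only two objects of $\sK$. One is $\yy$. The other is $G$, with the action
\[
  (g,h)\cdot a=hag^{-1}.
\]

\begin{remark}
The coherence needed here is of the same kind as that needed to state Theorem \ref{thm:main}. Indeed, the four categories we use are the blocks of the single monoidal category $\sK(V,V)$ for $V=\yy\sqcup G$, which is defined exactly as $\Hecke{2}$ is, with $V$ in place of $\yy$.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Reduction to two propositions.}
The first proposition is a change of coordinates, and the second supplies the retract. Neither makes any assumption on $\ell$.

\begin{proposition}\label{prop:dict}
\begin{enumerate}[label=\alph*),ref=(\alph*)]
\item\label{it:a} We have $\sK(\yy,\yy)=\Hecke{2}$, and $\sK(\yy,G)\simeq\Hecke{1}$ as module categories over it.
\item\label{it:b} There is a monoidal equivalence $\sK(G,G)^\rev\simeq\DG$.
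\item\label{it:c} Under these equivalences, $MC\simeq M\star_1\hc(C)$, naturally in $M\in\Hecke{1}$ and $C\in\DG$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:retract}
There are kernels $P\in\sK(\yy,G)$, $Q\in\sK(G,\yy)$ and morphisms
\[
  1_G\xrightarrow{\ i\ }QP\xrightarrow{\ r\ }1_G
\]
whose composite is multiplication by $(-1)^d|W|$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A triangulated category with a bounded t-structure is idempotent complete \cite{LC}; this applies to $\sK(G,G)\simeq\DG$. Since $|W|$ is invertible in $\kk$, Proposition \ref{prop:retract} shows that $1_G$ is a retract of $QP$. So Lemma \ref{lem:dc} applies to $\sB=\sK$, $y=\yy$, $z=G$. By Proposition \ref{prop:dict}, the equivalence $R$ is the required functor $\tilde a$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dict}.}
For a $\Gamma$-variety $V$, the map
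\[
  V\times G\to V,\qquad (v,a)\mapsto(1,a^{-1})\cdot v,
\]
is a torsor under the subgroup $1\times G\subset\Gamma$, and it intertwines the action of $(g,h)$ with that of $(g,g)$. It therefore induces an isomorphism of stacks
\begin{equation}\label{eq:slice}
  \Gamma\backslash(V\times G)\simeq G\backslash V,
\end{equation}
natural in $V$. On sheaves, this is restriction to $V\times\{e\}$.

\ref{it:a} The first claim is the definition of $\Hecke{2}$. For the second, apply \eqref{eq:slice} to the powers of $\yy$. For $V=\yy$ we get $\sK(\yy,G)\simeq\Hecke{1}$. For $V=\yy^2$, the projections $p_{12},p_{23},p_{13}$ of $\Gamma\backslash(\yy\times\yy\times G)$ become the map $G\backslash\yy^2\to\Gamma\backslash\yy^2$ and the projections $p_2,p_1$. Thus the product of kernels becomes $\bowtie$. As \eqref{eq:slice} is natural in $V$, it also identifies the diagrams defining the associativity and unit constraints.

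\ref{it:b} For $V=G^n$, a change of coordinates puts \eqref{eq:slice} in the form
\[
  \Gamma\backslash G^{n+1}\simeq G^n/_{\Ad}G,\qquad
  (a_0,\dots,a_n)\mapsto(a_n^{-1}a_{n-1},\dots,a_1^{-1}a_0).
\]
For $n=1$ we get $\sK(G,G)\simeq\DG$, with $1_G$ going to $\delta_e$. For $n=2$, the maps $p_{12},p_{23},p_{13}$ become $p_2,p_1,m$, so $CC'$ becomes $C'\star C$. For any $n$, omitting an $a_j$ multiplies two adjacent coordinates or drops an outer one, and repeating an $a_j$ inserts $e$. Hence the diagrams defining the constraints are identified as well.

\ref{it:c} In the same way, the map
\[
  ([x_1,x_2],a,b)\mapsto([x_1,a^{-1}x_2],\,b^{-1}a)
\]
identifies $\Gamma\backslash(\yy\times G\times G)$ with $G\backslash(\yy\times G)$. It turns $p_{12},p_{23}$ into the two projections, and $p_{13}$ into $f([x_1,x_2],u)=[x_1,ux_2]$. So $MC\simeq f_!(M\boxtimes C)$. On the other hand, the map
\[
  ([x_1,x_2],u)\mapsto\bigl([x_1,x_2,ux_2],\,(u,x_2B)\bigr)
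\]
identifies $\yy\times G$ with the fiber product of $p_{23}:Y^3/T\to\yy$ and $\beta$. Base change and the projection formula now give $M\star_1\hc(C)\simeq f_!(M\boxtimes C)$. \qed

\subsection{Proof of Proposition \ref{prop:retract}.}\label{sec:euler}
Let $P$ be the constant sheaf on the closed $\Gamma$-stable subvariety
\[
  \{([x_1,x_2],a):\ x_2=ax_1\}\subset\yy\times G.
\]
Let $Q$ be the transpose of $P\tw{d}$, a kernel on $G\times\yy$. Then $p_{12}^*Q\otimes p_{23}^*P$ is the sheaf $\cc\tw{d}$ on
\[
  \{(a,[x_1,x_2],b):\ ax_1=x_2=bx_1\}\subset G\times\yy\times G.
\]
Setting $b=e$, as \eqref{eq:slice} prescribes, we obtain the Springer variety
\[
  \Nt=\{(a,gB)\in G\times X:\ a\in gUg^{-1}\}\simeq G\times^BU,
\]
and $p_{13}$ becomes the proper projection $\pi:\Nt\to G$. Thus $QP$ corresponds to the Springer sheaf
\[
  \Sigma=\pi_*\cc\tw{d}\in\DG .
\]

It remains to construct $\delta_e\to\Sigma\to\delta_e$. Let $t:X\to\pt$ be the structure map, and let $\zeta:X\to\Nt$ be the section $gB\mapsto(e,gB)$, so that $\pi\zeta=\iota t$. The map $\zeta$ is a closed embedding of smooth varieties of codimension $d$, with normal bundle $N=G\times^B\mathfrak u$, where $\mathfrak u=\operatorname{Lie}U$. We have $\zeta^!\cc\tw{d}\simeq\cc$ and $t^!\cc\simeq\cc\tw{d}$. Adjunction therefore gives morphisms of $G$-equivariant complexes
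\begin{align*}
  i&:\ \delta_e\longrightarrow\iota_*t_*\cc=\pi_*\zeta_*\cc\longrightarrow\pi_*\cc\tw{d}=\Sigma,\\
  r&:\ \Sigma\longrightarrow\pi_*\zeta_*\cc\tw{d}=\iota_*t_*\cc\tw{d}\longrightarrow\delta_e .
\end{align*}

The composite $r\circ i$ lies in $\operatorname{End}(\delta_e)=\kk$. To compute this scalar we may forget the equivariance. We may also pass to the algebraic closure in \ref{set:mixed}, and reduce \ref{set:dmod} to \ref{set:c} by the Riemann--Hilbert correspondence, since all the complexes involved are regular. On cohomology in degree zero, the four arrows above become
\[
  \kk\xrightarrow{\ t^*\ }H^0(X)\xrightarrow{\ \zeta_*\ }H^{2d}(\Nt)(d)
  \xrightarrow{\ \zeta^*\ }H^{2d}(X)(d)\xrightarrow{\ \int_X\ }\kk,
\]
where $\zeta_*$ is the Gysin map.

We use two standard facts about top Chern classes; see \cite[\S\S 11, 14]{MS} in the topological case and \cite[Expos\'e VII, \S 4]{SGA5} in the $\ell$-adic case. The self-intersection formula says that $\zeta^*\zeta_*1=c_d(N)$. The Gauss--Bonnet formula says that $\int_Xc_d(\mathcal T_X)$ is the Euler characteristic of the smooth projective variety $X$, where $\mathcal T_X$ is the tangent bundle. By the Bruhat decomposition, this Euler characteristic is $|W|$.

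Now $\mathcal T_X=G\times^B(\mathfrak g/\mathfrak b)$. The $B$-modules $\mathfrak u$ and $\mathfrak g/\mathfrak b$ have filtrations with one-dimensional quotients, and the weights of one are the negatives of the weights of the other. By the Whitney formula, $c_d(N)=(-1)^dc_d(\mathcal T_X)$. Hence
\[
  r\circ i=\int_Xc_d(N)=(-1)^d|W|.
\]
This proves Proposition \ref{prop:retract}, and with it Theorem \ref{thm:main}. \qed

\section{Complements}\label{sec:compl}

\subsection{The triangulated structure.}
Define $\varepsilon:\cZ\Hecke{1}\to\Hecke{1}$ by $\varepsilon(F)=F(\Hu)$. The same retract recovers \cite[Corollary 2.2.2]{BITV}.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:main}, the triangles in $\cZ\Hecke{1}$ whose images under $\varepsilon$ are distinguished form a triangulation, for which $\tilde a$ is exact.
\end{corollary}

\begin{proof}
The kernel $P$ restricts to $\Hu$ on $\yy\times\{e\}$, so $\varepsilon\tilde a(C)\simeq PC$. The product of kernels is exact in each variable; in particular, $\tilde a$ commutes with shifts. It thus suffices to show that a triangle $\Theta$ in $\sK(G,G)$ is distinguished whenever $P\Theta$ is. In that case $QP\Theta$ is distinguished, and $\Theta$ is a direct summand of it. A direct summand of a distinguished triangle is distinguished \cite[Proposition 1.2.3]{Nee}.
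\end{proof}

\subsection{The assumption on the characteristic.}
Subsection \ref{sec:retracts} and Proposition \ref{prop:dict} define the monoidal functor $\tilde a$ for every $\ell$.

\begin{proposition}
In the setting \ref{set:mod}, if $\ell$ divides $|W|$, then $\tilde a$ is not faithful.
\end{proposition}

\begin{proof}
Suppose that $\tilde a$ is faithful. Then so is $\hc$, by Proposition \ref{prop:dict}\,\ref{it:c}. The unit of adjunction $\delta_e\to\alpha_*\beta^!\hc(\delta_e)$ is therefore a monomorphism, and monomorphisms in a triangulated category split. We have $\hc(\delta_e)\simeq\Hu$, the map $\beta$ is smooth of relative dimension $d$, and the preimage of the diagonal $X\subset\yy$ under $\beta$ is $\Nt$. So $\alpha_*\beta^!\hc(\delta_e)\simeq\Sigma$, and $\delta_e$ is a retract of $\Sigma$.

Since $\pi^{-1}(e)=\zeta(X)$, adjunction and base change identify both $\Hom(\delta_e,\Sigma)$ and $\Hom(\Sigma,\delta_e)$ with $H^0_G(X)=\kk$. The morphisms $i$ and $r$ of Subsection \ref{sec:euler} correspond to $1$, so they span these spaces. As $r\circ i=(-1)^d|W|=0$, every composite $\delta_e\to\Sigma\to\delta_e$ vanishes, which is a contradiction.
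\end{proof}

\begin{thebibliography}{MMMTZ20}

\bibitem[AHJR15]{AHJR}
P.~N. Achar, A.~Henderson, D.~Juteau, and S.~Riche.
Modular generalized Springer correspondence III: exceptional groups.
arXiv:1507.00401.

\bibitem[Bal11]{Bal}
P.~Balmer. Separability and triangulated categories.
\emph{Adv. Math.} 226 (2011), 4352--4372.

\bibitem[BFO12]{BFO}
R.~Bezrukavnikov, M.~Finkelberg, and V.~Ostrik.
Character $D$-modules via Drinfeld center of Harish-Chandra bimodules.
\emph{Invent. Math.} 188 (2012), 589--620.

\bibitem[BGO20]{BGO}
D.~Ben-Zvi, S.~Gunningham, and H.~Orem.
Highest weights for categorical representations.
\emph{Int. Math. Res. Not.} 2020, no.~24, 9988--10004.

\bibitem[BITV23]{BITV}
R.~Bezrukavnikov, A.~Ionov, K.~Tolmachov, and Y.~Varshavsky.
Equivariant derived category of a reductive group as a categorical center.
arXiv:2305.02980.

\bibitem[BL94]{BL}
J.~Bernstein and V.~Lunts.
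\emph{Equivariant Sheaves and Functors}.
Lecture Notes in Math. 1578, Springer, 1994.

\bibitem[BM81]{BM}
W.~Borho and R.~MacPherson.
Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes.
\emph{C. R. Acad. Sci. Paris} 292 (1981), 707--710.

\bibitem[BN09]{BN}
D.~Ben-Zvi and D.~Nadler.
The character theory of a complex group.
arXiv:0904.1247.

\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\emph{Tensor Categories}.
Amer. Math. Soc., 2015.

\bibitem[Gin89]{Gin}
V.~Ginzburg. Admissible modules on a symmetric space.
\emph{Ast\'erisque} 173--174 (1989), 199--255.

\bibitem[GJF19]{GJF}
D.~Gaiotto and T.~Johnson-Freyd.
Condensations in higher categories.
arXiv:1905.09566.

\bibitem[GRV26]{GRV}
D.~Gaitsgory, N.~Rozenblyum, and Y.~Varshavsky.
Applications of (higher) categorical trace II: Deligne--Lusztig theory.
arXiv:2603.26957.

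\bibitem[HL23]{HL}
Q.~P. Ho and P.~Li.
Graded character sheaves, HOMFLY-PT homology, and Hilbert schemes of points on $\mathbb{C}^2$.
arXiv:2305.01306.

\bibitem[HM24]{HM}
C.~Heyer and L.~Mann.
6-functor formalisms and smooth representations.
arXiv:2410.13038.

\bibitem[LC07]{LC}
J.~Le and X.-W. Chen.
Karoubianness of a triangulated category.
\emph{J. Algebra} 310 (2007), 452--457.

\bibitem[LO08]{LO}
Y.~Laszlo and M.~Olsson.
The six operations for sheaves on Artin stacks II: adic coefficients.
\emph{Publ. Math. IH\'ES} 107 (2008), 169--210.

\bibitem[MMMTZ20]{MMMTZ}
M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, and X.~Zhang.
Finitary birepresentations of finitary bicategories.
arXiv:2008.01658.

\bibitem[Mor58]{Mor}
K.~Morita.
Duality for modules and its applications to the theory of rings with minimum condition.
\emph{Sci. Rep. Tokyo Kyoiku Daigaku Sect. A} 6 (1958), 83--142.

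\bibitem[MP85]{MP}
S.~Mac~Lane and R.~Par\'e.
Coherence for bicategories and indexed categories.
\emph{J. Pure Appl. Algebra} 37 (1985), 59--80.

\bibitem[MS74]{MS}
J.~Milnor and J.~Stasheff.
\emph{Characteristic Classes}.
Ann. of Math. Stud. 76, Princeton Univ. Press, 1974.

\bibitem[MV88]{MV}
I.~Mirkovi\'c and K.~Vilonen.
Characteristic varieties of character sheaves.
\emph{Invent. Math.} 93 (1988), 405--418.

\bibitem[Nee01]{Nee}
A.~Neeman.
\emph{Triangulated Categories}.
Ann. of Math. Stud. 148, Princeton Univ. Press, 2001.

\bibitem[Sch25]{Sch}
P.~Scholze. Six-functor formalisms.
arXiv:2510.26269.

\bibitem[SGA5]{SGA5}
A.~Grothendieck et al.
\emph{Cohomologie $\ell$-adique et fonctions $L$}.
Lecture Notes in Math. 589, Springer, 1977.

\end{thebibliography}

\end{document}
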